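\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hm}{\widehat{\mathfrak{h}}_{-}}
\newcommand{\y}{\mathbf{y}}

\title[Symmetric polynomials and the quasi-particle basis]{Symmetric polynomials and the quasi-particle basis for Capparelli's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Butorac, Ko\v{z}i\'{c} and Primc on the quasi-particle basis of the standard $A_2^{(2)}$-module $L(3\Lambda_0)$. Two quadratic relations force a suitable matrix coefficient to be divisible by an explicit product of linear forms, and all difference and initial conditions are then read off from one leading monomial. The Kanade--Russell--Kur\c{s}ung\"{o}z formula, which gives linear independence, is derived from a first order recurrence.
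\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Since the work of J. Lepowsky and S. Milne \cite{LM} and of J. Lepowsky and R. L. Wilson \cite{LW}, bases of standard modules in the principal realization have been a source of identities of Rogers--Ramanujan type. The level three modules for $A_2^{(2)}$ led S. Capparelli \cite{C1} to two such identities; for proofs see G. E. Andrews \cite{A}, M. Tamba and C. Xie \cite{TX} and Capparelli \cite{C2}. S. Kanade and M. C. Russell \cite{KR} and K. Kur\c{s}ung\"{o}z \cite{Kur} showed that the first identity is equivalent to
\begin{equation}\label{KRK}
\sum_{s,t\geq 0}\frac{q^{2s^2+6st+6t^2}}{(q;q)_s(q^3;q^3)_t}
=\frac{1}{(q^2,q^3,q^9,q^{10};q^{12})_\infty},
\end{equation}
and H. Rosengren \cite{R} later proved \eqref{KRK} by contour integration. Here $(a;q)_n=\prod_{0\leq i<n}(1-aq^i)$, and several arguments indicate a product.

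M. Butorac, S. Ko\v{z}i\'{c} and M. Primc \cite{BKP}, building on \cite{G,KP,MP}, found a basis of $L(3\Lambda_0)$ in which $s$ and $t$ count quasi-particles of charges one and two. To show that their vectors span, they use relations of total charge two, three and four, the last one together with three of its derivatives. They solve linear systems to turn these into rewriting rules for each type of pair of quasi-particles, and apply the rules in an induction over ordered monomials. Linear independence is deduced by quoting \eqref{KRK}.

In this paper we prove their theorem (Theorem \ref{main} below) without rewriting rules and without the relations of charge three and four. Take a nonzero homogeneous functional on $L(3\Lambda_0)$ which kills the image of the Heisenberg creation operators. Its first nonvanishing matrix coefficient is a symmetric polynomial. Specialize as many pairs of its variables to the form $(z,e^{-\pi i/3}z)$ as is possible without getting zero. The two quadratic relations exhibit so many linear factors of the result that its leading coefficient is the value of the functional on one of the proposed basis vectors. This implies that these vectors span. Linear independence is a dimension count, as in \cite{BKP}, but we include a short proof of \eqref{KRK}, so Capparelli's partition theorem is not assumed. We rely only on the standard facts listed in Section \ref{sec1}.

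The description of dual spaces by symmetric polynomials, and their filtration by specialization of variables, are due to B. L. Feigin and A. V. Stoyanovsky \cite{FS}. The version closest to ours is that of B. Feigin, M. Jimbo and T. Miwa \cite[Section 4]{FJM}; diagonals shifted by roots of unity occur in \cite{FJMMT}. The step specific to the present paper is Lemma \ref{pair}\,b), in which a symmetry of order three yields the interaction of a charge two quasi-particle with all the others. For \eqref{KRK} we use Rosengren's two-parameter evaluation \cite[(5.1)]{R} and his specialization of it, but we prove the evaluation by a recurrence instead of hypergeometric transformations.

\section{Preliminaries on the principal realization}\label{sec1}

Let $\alpha_1,\alpha_2$ be the simple roots of type $A_2$, and let $\nu$ be the isometry of order six with $\nu\alpha_1=\alpha_1+\alpha_2$ and $\nu\alpha_2=-\alpha_1$. Put
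\[
\alpha=\alpha_1,\qquad \beta=\nu\alpha,\qquad \omega=e^{2\pi i/6},\qquad \rho=\omega^{-1}.
\]
We recall the principal realization of $A_2^{(2)}$ and its basic module from \cite{F,KKLW,Lep}, normalized as in \cite{BKP}. Apart from the degree derivation, the Lie algebra is spanned by a central element $c$ and by elements
\[
\alpha(i)\quad (i\equiv\pm1 \bmod 6),\qquad X^{(1)}(j)\quad (j\in\Z).
\]
We set $\alpha(i)=0$ for all other $i$. The principal gradation gives $\alpha(-m)$ and $X^{(1)}(-m)$ degree $m$, and
\begin{gather}
[\alpha(i),\alpha(j)]\in\C\,\delta_{i+j,0}\,c,\qquad
[\alpha(i),X^{(1)}(j)]\in\C X^{(1)}(i+j),\label{br1}\\
[X^{(1)}(i),X^{(1)}(j)]\in \C X^{(1)}(i+j)+\C\alpha(i+j)+\C c.\label{br2}
\end{gather}
The structure constants will play no role. Let $\hm$ be the abelian subalgebra spanned by the $\alpha(i)$ with $i<0$. The series attached to the roots $\alpha$ and $\beta$ are
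\[
X(\alpha;\zeta)=\sum_{j\in\Z}X^{(1)}(j)\zeta^j,\qquad X(\beta;\zeta)=X(\alpha;\omega\zeta).
\]
We work with the variable $z=\zeta^{-1}$ and write $X(z)=X(\alpha;z^{-1})$ and
\[
A(z)=\exp\Bigl(6\sum_{m>0}\frac{\alpha(-m)}{m}z^m\Bigr),\qquad
B(z)=\exp\Bigl(-6\sum_{m>0}\frac{\alpha(m)}{m}z^{-m}\Bigr).
\]
In the usual notation, $A(z)=E^-(-\alpha;\zeta)$ and $B(z)=E^+(-\alpha;\zeta)$.

The basic module $V=L(\Lambda_0)$ is the Fock space $S(\hm)$. There is a constant $\kappa\neq0$ such that on $V$
\begin{equation}\label{level1}
X(z)=\kappa A(z)B(z),\qquad B(z)A(w)=f(w/z)A(w)B(z),
\end{equation}
where $f$ is the power series
\begin{equation}\label{f}
f(x)=\prod_{p=0}^5(1-\rho^px)^{\langle\nu^p\alpha,\alpha\rangle}=\frac{P(x)}{P(-x)},
\qquad P(x)=(1-x)^2(1-\rho x)(1-\rho^5x).
\end{equation}
The exponents $\langle\nu^p\alpha,\alpha\rangle$ for $p=0,\dots,5$ are $2,1,-1,-2,-1,1$.

The module $L=L(3\Lambda_0)$ is the submodule of $V^{\otimes3}$ generated by $v=1\otimes1\otimes1$, since integrable highest weight modules are irreducible \cite[Chapter 10]{K}. If a subscript denotes the tensor factor on which an operator acts, then on $V^{\otimes3}$ we have $X=X_1+X_2+X_3$, $A=A_1A_2A_3$ and $B=B_1B_2B_3$. Thus \eqref{level1} gives
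\begin{gather}
B(z)X(w)=f(w/z)X(w)B(z),\qquad B(z)v=v,\label{BX}\\
X(z)v=\kappa\bigl(3v+6z\,\alpha(-1)v+O(z^2)\bigr).\label{Xv}
\end{gather}
Let $L=\bigoplus_{N\geq0}L_N$ be the principal gradation, with $v\in L_0$. The principally specialized Weyl--Kac formula (see \cite[Chapter 10]{K} and \cite{C1,C2}) reads
\begin{equation}\label{char}
\sum_{N\geq0}(\dim L_N)\,q^N=\frac{1}{(q,q^5;q^6)_\infty\,(q^2,q^3,q^9,q^{10};q^{12})_\infty}.
\end{equation}
Lastly, we need Euler's expansions
\begin{equation}\label{euler}
\frac1{(x;q)_\infty}=\sum_{n\geq0}\frac{x^n}{(q;q)_n},\qquad
(-x;q)_\infty=\sum_{n\geq0}\frac{q^{n(n-1)/2}x^n}{(q;q)_n}.
\end{equation}

\section{Quasi-particles of charges one and two}\label{sec2}

Put $T(z,w)=P(-w/z)X(z)X(w)$. By \eqref{level1}, on $V^{\otimes 3}$ we have
\begin{equation}\label{T}
T(z,w)=\kappa^2\sum_{a,b=1}^3P(\pm w/z)\,A_a(z)A_b(w)B_a(z)B_b(w),
\end{equation}
with the plus sign for $a=b$ and the minus sign for $a\neq b$. Hence, for each $u\in L$, the powers of $z$ and $w$ in $T(z,w)u$ are bounded below. We may therefore substitute any nonzero multiple of $z$ for $w$, and each coefficient of the result is a finite sum.

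Following \cite{BKP}, the $X^{(1)}(j)$ are called \emph{quasi-particles of charge one}, and the \emph{quasi-particles of charge two} are defined by
\[
\sum_{k\in\Z}X^{(2)}(k)\zeta^k=\lim_{\zeta_1,\zeta_2\to\zeta}
\Bigl(1+\frac{\zeta_1}{\zeta_2}\Bigr)\Bigl(1-\omega^2\frac{\zeta_1}{\zeta_2}\Bigr)^2\Bigl(1-\omega\frac{\zeta_1}{\zeta_2}\Bigr)
X(\alpha;\zeta_1)X(\beta;\zeta_2).
\]
The scalar factor equals $P(-\rho\zeta_1/\zeta_2)$, so the expression under the limit is $T(\zeta_1^{-1},\rho\zeta_2^{-1})$. In our variable, the definition becomes
\begin{equation}\label{Y}
Y(z):=\sum_{k\in\Z}X^{(2)}(k)z^{-k}=T(z,\rho z).
\end{equation}

\section{Quasi-particle basis of $L(3\Lambda_0)$}\label{sec3}

We call a monomial
\[
M=X^{(1)}(j_1)\cdots X^{(1)}(j_s)\,X^{(2)}(k_1)\cdots X^{(2)}(k_t),\qquad s,t\geq0,
\]
\emph{admissible} if every $k_l$ is divisible by $3$ and the difference and initial conditions
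\[
j_p\leq j_{p+1}-4,\qquad k_l\leq k_{l+1}-12,\qquad j_s\leq-2-6t,\qquad k_t\leq-6
\]
hold whenever the indices in them exist. Equivalently,
\begin{equation}\label{adm}
-j_p=\mu_p+2+4(s-p)+6t,\qquad -k_l=3\eta_l+6+12(t-l)
\end{equation}
for some integers $\mu_1\geq\dots\geq\mu_s\geq0$ and $\eta_1\geq\dots\geq\eta_t\geq0$.

\begin{thm}[{\cite[Theorem 3.1]{BKP}}]\label{main}
The vectors
\begin{equation}\label{basis}
\alpha(i_1)\cdots\alpha(i_r)\,Mv,
\end{equation}
where $r\geq 0$, $i_1\leq\dots\leq i_r<0$, $i_p\equiv\pm1\bmod 6$ and $M$ is admissible, form a basis of $L(3\Lambda_0)$.
\end{thm}

\section{Two relations for quasi-particles}\label{sec4}

The following relations appear in \cite[Section 4]{BKP} and go back to \cite{C1,MP}. We include their proof.

\begin{lem}\label{rel}
On $L$ we have
\begin{align}
T(z,z)&=24\kappa\,A(z)X(-z)B(z),\label{R1}\\
Y(z)&=A(z)Y(\rho^2z)B(z).\label{R2}
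\end{align}
\end{lem}

\begin{proof}
Since $P(1)=P(\rho)=0$, only the six terms with $a\neq b$ survive in \eqref{T} when $w=z$ or $w=\rho z$. For $m\equiv\pm1\bmod6$ we have $1+(-1)^m=0$ and $1+\rho^{2m}=\rho^m$. Hence $A_a(z)A_a(-z)=1$ and $A_a(z)A_a(\rho^2z)=A_a(\rho z)$. For $\{a,b,e\}=\{1,2,3\}$ it follows that
\[
A_a(z)A_b(z)=A(z)A_e(-z),\qquad A_a(z)A_b(\rho z)=A(z)A_b(\rho^2z)A_e(\rho^3z),
\]
and the same identities hold for $B$. The first one gives \eqref{R1}, because $P(-1)=12$ and each $e$ occurs twice. The second one gives \eqref{R2}, because $(a,b)\mapsto(b,e)$ permutes the six pairs.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

Fix $N\geq 0$. Let $\lambda$ be a nonzero linear functional on $L$ which vanishes on $\hm L$ and on all $L_{N'}$ with $N'\neq N$. In particular, $\lambda\circ A(z)=\lambda$. The main task is to find an admissible $M$ with $\lambda(Mv)\neq0$.

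\subsection{Matrix coefficients}\label{sec51}

We use the filtration of \cite{LW}. Let $L_{(n)}$ be the span of the vectors obtained from $v$ by applying products of elements $\alpha(i)$ and at most $n$ elements $X^{(1)}(j)$, in any order, and let $L_{(-1)}=0$. These spaces exhaust $L$. Take the least $n$ such that $\lambda(L_{(n)})\neq0$, and set
\[
F(x_1,\dots,x_n)=\lambda\bigl(X(x_1)\cdots X(x_n)v\bigr).
\]

\begin{lem}\label{sym}
The series $F$ is a nonzero symmetric polynomial divisible by $x_1^2\cdots x_n^2$.
\end{lem}

\begin{proof}
By \eqref{br1} we can move the $\alpha(i)$ with $i<0$ to the left, and those with $i>0$ to the right, where they kill $v$, without changing the number of factors $X^{(1)}(j)$. So $L_{(n)}$ is spanned, modulo $\hm L+L_{(n-1)}$, by the coefficients of $X(x_1)\cdots X(x_n)v$. Hence $F\neq0$.

By \eqref{br2}, exchanging two adjacent factors changes these coefficients by elements of $L_{(n-1)}$, so $F$ is symmetric. By \eqref{Xv}, $X^{(1)}(j)v\in L_{(0)}$ for $j\geq-1$. Thus $x_n$, and by symmetry every variable, occurs in $F$ only with exponents at least $2$. As $F$ is homogeneous of degree $N$, it is a polynomial.
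\end{proof}

For $s+2t=n$ put
\[
F_t(w_1,\dots,w_s;z_1,\dots,z_t)=F(w_1,\dots,w_s,z_1,\rho z_1,\dots,z_t,\rho z_t).
\]
In the definition of $F$, replacing two adjacent factors $X(x_p)X(x_{p+1})$ by $T(x_p,x_{p+1})$ multiplies $F$ by $P(-x_{p+1}/x_p)$. So replacing them by $T(z,\xi z)$, where $\xi\in\C^\times$, amounts to setting $(x_p,x_{p+1})=(z,\xi z)$ and multiplying by $P(-\xi)$. In particular,
\begin{equation}\label{Ft}
\lambda\bigl(X(w_1)\cdots X(w_s)Y(z_1)\cdots Y(z_t)v\bigr)=P(-\rho)^tF_t,\qquad P(-\rho)\neq0.
\end{equation}

We now translate Lemma \ref{rel} into properties of $F$. Define
\[
D(z,y)=(y-z)^2(y-\rho z)^2(y-\rho^2z)(y-\rho^5z).
\]

\begin{lem}\label{pair}
Let $n\geq2$ and $\y=(y_1,\dots,y_{n-2})$.
\begin{itemize}
\item[a)] The polynomial $F$ is divisible by $(x_p-x_{p'})^2$ for all $p\neq p'$.
\item[b)] The quotient $H=F(z,\rho z,\y)\big/\prod_{p}D(z,y_p)$ is a polynomial in $z^3$ and $\y$.
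\end{itemize}
\end{lem}

\begin{proof}
Write $u=X(y_1)\cdots X(y_{n-2})v$.

a) By \eqref{R1}, all coefficients of $T(z,z)u$ lie in $L_{(n-1)}$, so $12F(z,z,\y)=\lambda(T(z,z)u)=0$. Thus $F/(x_1-x_2)$ is a polynomial. It is antisymmetric in $x_1,x_2$, hence again divisible by $x_1-x_2$. The other pairs follow by symmetry.

b) By \eqref{R2} and \eqref{BX},
\[
\lambda\bigl(Y(z)u\bigr)=\lambda\bigl(Y(\rho^2z)B(z)u\bigr)=\lambda\bigl(Y(\rho^2z)u\bigr)\prod_pf(y_p/z).
\]
Dividing by $P(-\rho)$, we get
\begin{equation}\label{rot}
F(z,\rho z,\y)=F(\rho^2z,\rho^3z,\y)\prod_pf(y_p/z)
\end{equation}
as power series in $\y$, and therefore as rational functions. The orders of vanishing along the lines $y=\rho^mz$ are as follows:
\[
\begin{array}{c|rrrrrr}
m&0&1&2&3&4&5\\ \hline
D(z,y)&2&2&1&0&0&1\\
D(\rho^2z,y)&0&1&2&2&1&0\\
D(\rho^4z,y)&1&0&0&1&2&2\\ \hline
f(y/z)&2&1&-1&-2&-1&1
\end{array}
\]
The last row is the first minus the second. Since $D$ is monic in $y$ and $f(\infty)=1$, this gives $f(y/z)=D(z,y)/D(\rho^2z,y)$. So \eqref{rot} says that the rational function $H$ is invariant under $z\mapsto\rho^2z$. Its reduced denominator therefore divides each of
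\[
\prod_pD(z,y_p),\qquad\prod_pD(\rho^2z,y_p),\qquad\prod_pD(\rho^4z,y_p).
\]
These three products have no common factor, because every column of the table has a zero in one of the three rows for $D$. Hence $H$ is a polynomial. As $\rho^2$ has order three, the invariance shows that it is a polynomial in $z^3$ and $\y$.
\end{proof}

\subsection{Spanning set}\label{sec52}

Since $F_0=F\neq0$, there is a largest $t\leq n/2$ with $F_t\neq0$. Let $s=n-2t$ and
\[
\Delta=\prod_{p<p'}(w_p-w_{p'})^2(w_p^2-w_pw_{p'}+w_{p'}^2)\;\prod_{p,l}D(z_l,w_p)\;\prod_{l<l'}C(z_l,z_{l'}),
\]
where $1\leq p,p'\leq s$, $1\leq l,l'\leq t$ and
\[
C(z,y)=D(z,y)D(z,\rho y)=(y-z)^4(y^2-yz+z^2)^3(y^2+yz+z^2)=C(y,z).
\]

We claim that $G=F_t/\Delta$ is a polynomial in $w_1,\dots,w_s,z_1^3,\dots,z_t^3$. By the maximality of $t$ and the symmetry of $F$, the polynomial $F_t$ vanishes when $w_{p'}=\rho^{\pm1}w_p$ for some $p\neq p'$. Together with Lemma \ref{pair}\,a), this shows that each factor of the first product in $\Delta$ divides $F_t$. Next, fix $l$. The factors of $\Delta$ which involve $z_l$ have the product
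\[
\Delta_l=\prod_pD(z_l,w_p)\prod_{l'\neq l}D(z_l,z_{l'})D(z_l,\rho z_{l'}).
\]
Apply Lemma \ref{pair}\,b) with $z=z_l$ and with $\y$ equal to the other $n-2$ arguments of $F$ in $F_t$. It shows that $F_t/\Delta_l$ is a polynomial in $z_l^3$ and the remaining variables. The factors of $\Delta$ attached to different pairs of variables are coprime, so $\Delta$ divides $F_t$. Since $\Delta/\Delta_l$ does not involve $z_l$, the quotient $G$ depends on $z_l$ only through $z_l^3$. This proves the claim.

The polynomial $G$ is symmetric in the $w_p$ and symmetric in the $z_l$, because $F_t$ and $\Delta$ are. No variable divides $\Delta$, so by Lemma \ref{sym} each $w_p^2$ and each $z_l^4$ divides $G$. By the claim, $z_l^6$ divides $G$ as well. Order monomials lexicographically, with $w_1>\dots>w_s>z_1>\dots>z_t$. The leading monomial of $G$ then has the form
\[
\prod_pw_p^{\mu_p+2}\prod_lz_l^{3\eta_l+6},\qquad \mu_1\geq\dots\geq\mu_s\geq0,\quad\eta_1\geq\dots\geq\eta_t\geq0.
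\]
The three kinds of factors of $\Delta$ have leading monomials $w_p^4$, $w_p^6$ and $z_l^{12}$, so the leading monomial of $\Delta$ is
\[
\prod_pw_p^{4(s-p)+6t}\prod_lz_l^{12(t-l)}.
\]
Consequently the leading monomial of $F_t=\Delta G$ is $\prod_pw_p^{-j_p}\prod_lz_l^{-k_l}$, with $j_p$ and $k_l$ exactly as in \eqref{adm}. Taking its coefficient in \eqref{Ft}, we obtain an admissible $M$ with $\lambda(Mv)\neq0$.

Since $\lambda$ was arbitrary, it follows that
\[
L_N=\operatorname{span}\{Mv: M\text{ admissible of degree }N\}+\sum_{m=1}^N\alpha(-m)L_{N-m}.
\]
As $\hm$ is abelian, induction on $N$ shows that the vectors \eqref{basis} span $L$.

\subsection{Linear independence}\label{sec53}

The admissible monomial given by \eqref{adm} has degree
\[
2s^2+6st+6t^2+\sum_p\mu_p+3\sum_l\eta_l.
\]
So the family \eqref{basis}, counted by degree, has the generating function
\[
\frac1{(q,q^5;q^6)_\infty}\sum_{s,t\geq0}\frac{q^{2s^2+6st+6t^2}}{(q;q)_s(q^3;q^3)_t}.
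\]
By \eqref{char} and the next lemma, this spanning family has exactly $\dim L_N$ members of degree $N$, and so it is a basis. The lemma therefore completes the proof of Theorem \ref{main}.

\begin{lem}
The identity \eqref{KRK} holds.
\end{lem}

\begin{proof}
Define $\Theta\colon\C[a,b][[q,x]]\to\C[a,b][[q]]$ by $\Theta\bigl(\sum_m g_mx^m\bigr)=\sum_m g_mq^{m(m-1)/2}$. Then $\Theta(xg(x))=\Theta(g(qx))$ for every series $g$. Put
\[
\Psi_{a,b}=\frac{(-aqx,-bqx;q)_\infty}{(qx;q)_\infty(abqx^2;q^2)_\infty},\qquad
g(x)=\frac{(-aq^2x,-bx;q)_\infty}{(qx;q)_\infty(abqx^2;q^2)_\infty},
\]
and $S(a,b)=\Theta(\Psi_{a,b})$. We have
\begin{equation}\label{tel}
\Psi_{a,b}-(1+aq)\Psi_{aq^2,b}=aq\bigl(xg(x)-g(qx)\bigr).
\end{equation}
Indeed, after division by $(-aq^3x,-bqx;q)_\infty\big/\bigl((qx;q)_\infty(abqx^2;q^2)_\infty\bigr)$ this reads
\begin{multline*}
(1+aqx)(1+aq^2x)-(1+aq)(1-abqx^2)\\
=aq\bigl(x(1+aq^2x)(1+bx)-(1-qx)(1-abqx^2)\bigr),
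\end{multline*}
and both sides equal $aq\bigl(-1+(1+q)x+(aq^2+b+abq)x^2\bigr)$.

Applying $\Theta$ to \eqref{tel} gives $S(a,b)=(1+aq)S(aq^2,b)$. Moreover, $S(a,b)=S(b,a)$, and $S(0,0)=(-q;q)_\infty$ by \eqref{euler}. Iterating in both variables and passing to the $q$-adic limit, we find
\[
S(a,b)=(-q;q)_\infty(-aq,-bq;q^2)_\infty.
\]
Now let $a$ and $b$ be the two primitive cube roots of unity. Then $ab=1$ and $(1+y)(1+ay)(1+by)=1+y^3$, so by \eqref{euler}
\[
\Psi_{a,b}=\frac{(-q^3x^3;q^3)_\infty}{(qx^2;q)_\infty}
=\sum_{s,t\geq0}\frac{q^{s+3t(t+1)/2}\,x^{2s+3t}}{(q;q)_s(q^3;q^3)_t}.
\]
The image of this series under $\Theta$ is the left-hand side of \eqref{KRK}. It equals
\[
S(a,b)=\frac{(-q;q)_\infty(-q^3;q^6)_\infty}{(-q;q^2)_\infty}
=(-q^2;q^2)_\infty(-q^3;q^6)_\infty
=\frac{(q^6;q^{12})_\infty}{(q^2;q^4)_\infty(q^3;q^6)_\infty},
\]
which is the right-hand side of \eqref{KRK}.
\end{proof}

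\end{document}
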